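\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Coker}{\operatorname{Coker}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\az}{\mathfrak{a}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Tensor products over complete intersections]{On Maximal
Cohen-Macaulay Tensor Products over Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

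\begin{abstract}
For every $d \geq 1$ we construct a complete local complete
intersection domain of dimension $d$, together with two modules of
depth zero whose tensor product is maximal Cohen-Macaulay. This
settles the complete intersection case of a question of Huneke and
Wiegand. We also show that a maximal Cohen-Macaulay tensor product
does not force $\Tor$ to vanish over isolated complete intersection
singularities of any positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

M.\ Auslander \cite{Auslander} and S.\ Lichtenbaum \cite{Lichtenbaum}
showed that over a regular local ring, a nonzero tensor product can be
torsion-free only when both factors are. C.\ Huneke and R.\ Wiegand
proved in \cite{HW} that over a hypersurface domain, both factors of a
maximal Cohen-Macaulay (``MCM'') tensor product are MCM, and one of
them is free. Their paper led to the following two questions about a
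local complete intersection domain $R$ and two $R$-modules $M$ and $N$
for which $M \otimes_R N$ is MCM.
\begin{enumerate}
\item Must at least one of $M$ and $N$ be MCM?
\item Must $\Tor_i^R(M,N)$ vanish for all $i \geq 1$?
\end{enumerate}
By the depth formula of \cite{HW}, a positive answer to the second
question would give one to the first. P.\ Constapel \cite{Constapel}
found counterexamples over one-dimensional domains which are not
complete intersections. For complete intersections there are positive
results under additional hypotheses, which typically ask that the
depth of the tensor product be at least the codimension; see
\cite{HJW}, \cite{Dao} and \cite{CIPW}. The first question is the
subject of the paper \cite{CS} by O.\ Celikbas and A.\ Sadeghi, who
record it as open in codimension at least two, even for rings of
dimension one.

The two main results of this paper answer both questions in the
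negative, in every positive dimension. Theorem \ref{isolated} gives a
counterexample to the second in which $R$ is an isolated singularity
and both modules are MCM. Theorem \ref{main} gives a counterexample to
the first in which both modules have depth zero.

Our tool is the pushout module $K_{\eta}$ of a cohomology class $\eta$.
It originates in \cite{AGP}, and P.A.\ Bergh used it in \cite{Bergh} to
produce modules with prescribed support varieties. We form these
pushouts over Artinian quotients of finite projective dimension, and so
produce modules \emph{of finite length} with prescribed Tate homology.
Such a module survives when the ring is cut down by equations of high
order. Gaps in Tate homology are easy to find over complete
intersections of large dimension, and in this way they can be moved to
domains of small dimension.

All rings below are commutative and Noetherian, and modules are
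finitely generated unless we say otherwise. An MCM module is nonzero by
convention. Let $(A, \m, k)$ be a Gorenstein local ring. We write
$\D(A)$ for its singularity category, the quotient of the bounded
derived category of $A$-modules by the perfect complexes. This is an
$A$-linear triangulated category, with suspension $\Sigma$. We need two
facts from \cite{Buchweitz}. First, for modules $U$ and $V$ the natural
map
$$\Ext_A^n(U,V) \to \Hom_{\D(A)}(U, \Sigma^n V)$$
is bijective when $n > \dim A$. Second, $\End_{\D(A)}(U)$ is the stable
endomorphism ring of a high syzygy of $U$. It therefore has finite
length if $U$ has finite projective dimension at every nonmaximal
prime. We also use that every nonzero module $U$ has an
\emph{MCM-approximation}, that is, a surjection $C \to U$ with $C$ MCM
and with kernel of finite projective dimension \cite{AB}.

Let $T$ be an exact complex of finitely generated free $A$-modules. For
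a bounded complex $W$ of $A$-modules we put
$$h_n(W) = H_n(T \otimes_A W).$$
These groups vanish when $W$ is exact or perfect. Hence they define a
homological functor on $\D(A)$, with $h_n(\Sigma W) = h_{n-1}(W)$. Up
to a shift of degrees this functor is the Tate homology of $M =
\Coker(T_{e+1} \to T_e)$, for any integer $e$. In particular
$\Tor_i^A(M,W) = h_{e+i}(W)$ for every module $W$ and every $i \geq 1$.

\section{Realization by modules of finite length}

In this section $(A, \m, k)$ is any Gorenstein local ring. Let $\F$ be
the full subcategory of $\D(A)$ formed by the objects isomorphic to a
module of finite length. The first lemma is the pushout construction of
\cite[Section 2]{Bergh}, carried out over a quotient of $A$ by a system
of parameters. The use of such quotients in place of free modules is
familiar from the $K$-theory of modules of finite length and finite
projective dimension; see \cite{RS}.

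\begin{lemma}\label{pushout}
The subcategory $\F$ is closed under $\Sigma$, $\Sigma^{-1}$ and cones.
Moreover, let $E$ be a module of finite length and $\theta \colon W \to
\Sigma E$ a morphism in $\D(A)$ with $W \in \F$. Then there is an exact
sequence
$$0 \to E \to K \to L \to 0$$
of modules of finite length, and an isomorphism $L \simeq W$ in $\D(A)$
which identifies the class of this sequence with $\theta$.
\end{lemma}

\begin{proof}
Any finite collection of modules of finite length consists of modules
over $B = A/(\mathbf{z})$ for some system of parameters $\mathbf{z}$.
The ring $B$ is Artinian and selfinjective, and free $B$-modules are
zero in $\D(A)$. Syzygies and cosyzygies over $B$ thus represent
$\Sigma^{-1}$ and $\Sigma$, and so $\F$ is closed under both.

Fix an integer $n > \dim A + 1$, and choose a module $V$ of finite
length isomorphic to $\Sigma^{n-1}W$. Then $\Sigma^{n-1} \theta$
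corresponds to an element $\eta \in \Ext_A^n(V,E)$. The minimal
injective resolution of $E$ consists of $\m$-torsion modules, and a
pullback of it represents $\eta$ by an exact sequence
$$0 \to E \to I^0 \to \cdots \to I^{n-1} \to V \to 0$$
of $\m$-torsion modules, not necessarily finitely generated. Working
from right to left, choose submodules $J^i \subseteq I^i$ of finite
length such that $J^{n-1}$ maps onto $V$, each $J^{i-1}$ maps onto the
kernel of the map leaving $J^i$, and $J^0$ contains $E$. This gives a
representative of $\eta$ all of whose terms have finite length.

Consequently $\eta$ comes from $\Ext_B^n(V,E)$ for some $B$ as above.
Represent it by a map $\Omega_B^n(V) \to E$ and form the pushout
$$\xymatrix{
0 \ar[r] & \Omega_B^{n}(V) \ar[r] \ar[d] & P \ar[r] \ar[d] &
\Omega_B^{n-1}(V) \ar[r] \ar@{=}[d] & 0 \\
0 \ar[r] & E \ar[r] & K_{\eta} \ar[r] & \Omega_B^{n-1}(V) \ar[r] & 0
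}$$
in which $P$ is a free $B$-module. Up to sign, $\eta$ is the composite
of the connecting morphism $V \to \Sigma^{n-1} \Omega_B^{n-1}(V)$ with
the suspended class of the bottom row. The connecting morphism is
invertible in $\D(A)$, and so the bottom row is the sequence we want.

Finally, every morphism in $\F$ is isomorphic to one of the form
$\theta$, and the cone of $\theta$ is $\Sigma K_{\eta}$, which lies in
$\F$.
\end{proof}

The subcategory $\F$ need not be closed under direct summands. The next
result combines two known ideas. Objects which vanish on the punctured
spectrum are summands of objects built from $k$ (compare
\cite{Takahashi}), and a summand can be traded for its sum with an odd
suspension (compare \cite{Thomason}).

\begin{proposition}\label{realizing}
Let $X$ be a Cohen-Macaulay $A$-module having finite projective
dimension at every nonmaximal prime. Then $X \oplus \Sigma^j X$ belongs
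to $\F$ for every odd $j \geq 1$.
\end{proposition}

\begin{proof}
Since $\End_{\D(A)}(X)$ has finite length, there is a system of
parameters $z_1, \dots, z_r$ for $X$ each of whose members acts as zero
on the object $X$ of $\D(A)$. This sequence is $X$-regular. The module
$X/z_1X$ is the cone of a zero morphism, and is therefore isomorphic to
$X \oplus \Sigma X$. As $\D(A)$ is $A$-linear, the element $z_2$ acts
as zero on this object as well. Continuing, we see that the module $E =
X/(z_1, \dots, z_r)X$ of finite length is isomorphic to $X \oplus X'$
for some object $X'$.

The cone of the idempotent endomorphism of $E$ with image $X'$ is $X
\oplus \Sigma X$, and it lies in $\F$ by Lemma \ref{pushout}. Now write
$V_j = X \oplus \Sigma^j X$. There is a split monomorphism
$$\Sigma^j V_1 \to V_j \oplus \Sigma^{j+1} V_1$$
with cone $V_{j+2}$, and the result follows by induction.
\end{proof}

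\section{Gaps in Tate homology}

Fix a field $k$ and integers $c \geq 2$ and $e \geq 1$, and put $a =
c+e$. Let $Q$ be the polynomial ring over $k$ in variables $x_j$ and
$y_{ij}$, where $1 \leq i \leq c$ and $1 \leq j \leq a$, and define
$$S = S(c,e) = Q/(f_1, \dots, f_c), \qquad f_i = \sum_{j=1}^a y_{ij}
x_j.$$
We write $(x)$ and $(y)$ for the ideals generated by the two sets of
variables.

Once $x_j$ is inverted, the equations can be solved for $y_{1j}, \dots,
y_{cj}$. The complement of the zero locus of $(x)$ in
$\operatorname{Spec} S$ is therefore regular and irreducible of
dimension $ac+e$, while $S/(x)$ has dimension $ac$. It follows that
$f_1, \dots, f_c$ is a regular sequence and that $(x)$ has height $e$
in $S$. Since $S$ is Cohen-Macaulay, none of its associated primes
contains $(x)$, and so $S$ is a domain. The same is true after any
extension of the field $k$.

Let $(A, \m, k)$ be the localization of $S$ at $(x)+(y)$, and consider
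the two modules
$$X = A/(y), \qquad Y = A/(x).$$
Both are regular local rings. A nonmaximal prime in the support of $X$
does not contain $(x)$, so $A$ is regular at that prime. Proposition
\ref{realizing} thus applies to $X$.

By \cite[Theorem 4]{Tate}, a free resolution of $Y$ is given by the
differential graded algebra
$$F = A \langle \xi_1, \dots, \xi_a ; \tau_1, \dots, \tau_c \rangle,
\qquad \partial \xi_j = x_j, \qquad \partial \tau_i = \sum_{j=1}^a
y_{ij} \xi_j,$$
where the $\xi_j$ are exterior variables of degree one and the $\tau_i$
are divided power variables of degree two. This resolution is minimal.
Since $A$ and $Y$ are Gorenstein rings, $\Ext_A^i(Y,A)$ is isomorphic
to $Y$ for $i=e$ and is zero otherwise. Hence there is a
quasi-isomorphism $F \to \Sigma^e F^*$, where $F^* = \Hom_A(F,A)$. Its
desuspended cone is an exact complex $T$ of finitely generated free
modules, and there is a degreewise split exact sequence
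\begin{equation*}\label{cone}
0 \to \Sigma^{e-1} F^* \to T \to F \to 0. \tag{$\dagger$}
\end{equation*}
The complexes $T$ and $F$ agree in degrees at least $e$. From now on
$h_n$ is the functor defined by this complex $T$, and we put
$$M_0 = \Coker (T_{e+1} \to T_e) = \Omega_A^e(Y).$$

The first part of the following lemma is modelled on the gaps which
D.\ Jorgensen found in \cite{Jorgensen} over tensor products of nodes.
The advantage of our ring is that it is regular along the punctured
support of $X$.

\begin{lemma}\label{homology}
\emph{(i)} The group $h_n(X)$ is nonzero precisely when
$$n \in \{ 0, 2, 4, \dots \} \cup \{ -c-1, -c-3, -c-5, \dots \}.$$

\emph{(ii)} If $e=1$, then $h_1(k) = M_0 \otimes_A k$, and there is a
morphism $X^a \to \Sigma k$ in $\D(A)$ inducing a surjection $h_2(X^a)
\to h_1(k)$.
\end{lemma}

\begin{proof}
(i) The $y_{ij}$ annihilate $X$. So $F \otimes_A X$ is the tensor
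product of the Koszul complex on the regular system of parameters $x_1,
\dots, x_a$ of $X$ with a divided power algebra having zero
differential. Its homology is nonzero precisely in degrees $0,2,4,
\dots$, and dually the homology of $F^* \otimes_A X$ is nonzero
precisely in degrees $-a, -a-2, \dots$. Since $e-1-a = -c-1$, the claim
follows from the long exact sequence of (\ref{cone}), whose connecting
maps vanish for degree reasons.

(ii) As $F$ is minimal, $h_1(k)$ is a subspace of $F_1 \otimes_A k =
M_0 \otimes_A k$, and the latter has basis $\xi_1, \dots, \xi_a$. For
$1 \leq j \leq a$, let $X_j$ be the quotient of $A$ by $\m y_{1j}$ and
by all the $y$-variables other than $y_{1j}$. The $f_i$ are quadrics,
so $y_{1j}$ is nonzero in $X_j$, and we obtain an exact sequence
$$0 \to k \xrightarrow{y_{1j}} X_j \to X \to 0.$$
The element $\tau_1 \otimes 1$ is a cycle in $T \otimes_A X$, and its
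boundary in $T \otimes_A X_j$ is $\xi_j \otimes y_{1j}$. The connecting
map $h_2(X) \to h_1(k)$ therefore has $\xi_j$ in its image. Both claims
follow by taking the classes of these $a$ sequences as the components
of the morphism.
\end{proof}

We can now transfer this information to modules of finite length. In
the second part below two different kinds of vanishing are used: the
group $h_1(X)$ is zero by parity, whereas $h_1(\Sigma^3 X)$ is zero
because $-2$ lies in the gap between $-c-1$ and $0$.

\begin{theorem}\label{gaps}
\emph{(i)} There is an $A$-module $L$ of finite length such that
$h_n(L)=0$ if and only if $e-c+2 \leq n \leq e$.

\emph{(ii)} If $e=1$, there is an exact sequence $0 \to k \to K \to L
\to 0$ of $A$-modules of finite length such that $h_1(L)=0$ and the
connecting map $\Tor_1^A(M_0,L) \to M_0 \otimes_A k$ is surjective.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{homology}, the group $h_n(X) \oplus h_{n-1}(X)$
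vanishes precisely when $-c+1 \leq n \leq -1$. By Lemma \ref{pushout}
and Proposition \ref{realizing} we may take for $L$ a module of finite
length isomorphic to $\Sigma^{e+1}(X \oplus \Sigma X)$.

(ii) The object $W = (X \oplus \Sigma^3 X)^a$ belongs to $\F$ by
Proposition \ref{realizing}. Since $c \geq 2$, we have
$$h_1(W) = \left ( h_1(X) \oplus h_{-2}(X) \right )^a = 0.$$
Let $\theta \colon W \to \Sigma k$ be the projection onto $X^a$
followed by the morphism in Lemma \ref{homology}(ii). Then $\theta$
induces a surjection $h_2(W) \to h_1(k) = M_0 \otimes_A k$. Now apply
Lemma \ref{pushout} to $\theta$, and recall that $h_2(L) =
\Tor_1^A(M_0,L)$.
\end{proof}

\section{Tensor products}

It remains to lower the dimension of the ring while keeping it a
domain, and for this we use generic hypersurface sections. By a
\emph{graded complete intersection} over $k$ we mean a quotient $B$ of
a standard graded polynomial ring over $k$ by a regular sequence of
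forms. The \emph{local ring} of $B$ is its localization at the
homogeneous maximal ideal. If $B$ is a domain, then so is the
completion of this local ring, because its associated graded ring is
$B$. Completion preserves depth and commutes with $\Tor$, and since our
rings are excellent it also preserves isolated singularities. It will
therefore suffice to find examples over local rings of graded complete
intersection domains.

\begin{lemma}\label{generic}
Let $B$ be a graded complete intersection domain over $k$, and let
$u_1, \dots, u_m$ be nonzero forms of equal positive degree generating
an ideal $\az$ of height at least two. Put
$$k' = k(t_1, \dots, t_m), \qquad g = \sum_{i=1}^m t_i u_i, \qquad B' =
(k' \otimes_k B)/(g),$$
where the $t_i$ are indeterminates.
\begin{enumerate}
\item[(i)] The ring $B'$ is a graded complete intersection domain over
$k'$ of dimension $\dim B -1$.
\item[(ii)] If a prime $\q$ of $B'$ does not contain $\az$, then
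$B'_{\q}$ is a localization of a polynomial ring over $B$.
\item[(iii)] Suppose $\az$ is the homogeneous maximal ideal, and let
$U$ be a module of positive depth over the local ring of $B$. Then the
base change of $U$ to the local ring of $B'$ has depth $\depth U - 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
After $u_i$ is inverted, the equation $g=0$ can be solved for $t_i$.
This proves (ii), and shows that the complement of the zero locus of
$\az$ in $\operatorname{Spec} B[t_1, \dots, t_m]/(g)$ is integral. The
form $g$ is a nonzero element of the domain $k' \otimes_k B$, so $B'$
is a graded complete intersection of the stated dimension. Its
associated primes have height one in $k' \otimes_k B$, and hence do not
contain $\az$. It follows that $B'$ has just one associated prime, and
that its localization at this prime is a field. This proves (i).

In (iii), no nonzero element of $U$ is annihilated by all the $u_i$.
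Hence $g$ is regular on $U[t_1, \dots, t_m]$ by McCoy's theorem. The
extension of the field does not change the depth of $U$, and factoring
out $g$ then lowers it by one.
\end{proof}

Let $1 \leq d < \dim S$, and choose $s \geq 2$ such that $\m^s$
annihilates the modules in Theorem \ref{gaps}. Starting from $S$, apply
the lemma $\dim S - d$ times, each time to the nonzero monomials of
degree $s$ in the variables. The result is a graded complete
intersection domain of dimension $d$ over a purely transcendental
extension $k'$ of $k$. We call it a \emph{$d$-dimensional section} of
$S$, and denote its local ring by $R$.

The ring $R$ is the quotient of a flat local extension of $A$ by a
regular sequence, so the complex $T \otimes_A R$ is exact. Thus
$$M = M_0 \otimes_A R$$
is an MCM $R$-module, and for every $R$-module $U$ the groups $h_n(U) =
H_n(T \otimes_A U)$ satisfy $\Tor_i^R(M,U) = h_{e+i}(U)$ for $i \geq
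1$. They vanish when $U$ has finite projective dimension over $R$. If
$E$ is an $A$-module annihilated by $\m^s$, then $E' = k' \otimes_k E$
is an $R$-module, and there are natural isomorphisms $h_n(E') \simeq k'
\otimes_k h_n(E)$. So Theorem \ref{gaps} remains true over $R$. The
connection with depth is the following standard observation.

\begin{lemma}\label{depth}
If $C$ is an MCM $R$-module with $h_n(C)=0$ for $e-d+1 \leq n \leq e$,
then $M \otimes_R C$ is MCM.
\end{lemma}

\begin{proof}
The hypothesis says that the sequence
$$0 \to M \otimes_R C \to T_{e-1} \otimes_A C \to \cdots \to T_{e-d}
\otimes_A C$$
is exact. The last $d$ terms are direct sums of copies of $C$, so the
nonzero module $M \otimes_R C$ has depth $d$ by the depth lemma.
\end{proof}

This brings us to the first main result.

\begin{theorem}\label{isolated}
For every field $k$ and every $d \geq 1$, there is a complete local
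complete intersection domain $R \supseteq k$ of dimension $d$ with an
isolated singularity, and there are $R$-modules $M$ and $N$ such that
$M$, $N$ and $M \otimes_R N$ are all MCM, while
$$\Tor_i^R(M,N) \neq 0 \quad \text{for every } i \geq 1.$$
\end{theorem}

\begin{proof}
Take $c = d+1$ and $e=d$, and let $R$ and $M$ be as above. Let $\q$ be
a nonmaximal prime of $R$. By Lemma \ref{generic}(ii), the ring
$R_{\q}$ is a localization of a polynomial ring over $S$. The
contraction of $\q$ to $S$ then has height less than $d$, so it does
not contain the ideal $(x)$ of height $d$. Therefore $S$ is regular at
this contraction, and $R_{\q}$ is regular.

Let $L$ be the module in Theorem \ref{gaps}(i), and let $N \to L'$ be
an MCM-approximation over $R$. Then $h_n(N) \simeq h_n(L')$ vanishes
precisely for $e-d+1 \leq n \leq e$. Hence $M \otimes_R N$ is MCM by
Lemma \ref{depth}, whereas $\Tor_i^R(M,N) = h_{e+i}(N)$ is nonzero for
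all $i \geq 1$.
\end{proof}

Nonvanishing of $\Tor$ is not in itself enough to put torsion into one
of the factors. For that purpose $\Tor_1$ must cancel every generator
of the other factor, and this is what the second part of Theorem
\ref{gaps} provides.

\begin{proposition}\label{onesided}
Let $R$ be the local ring of a one-dimensional section of $S(2,1)$.
Then there are $R$-modules $M$ and $N$ with
$$\depth M = 1, \qquad \depth N = 0, \qquad \depth (M \otimes_R N) =
1.$$
\end{proposition}

\begin{proof}
Let $M = M_0 \otimes_A R$ as before. Theorem \ref{gaps}(ii) gives an
exact sequence $0 \to k' \to K' \to L' \to 0$ of $R$-modules. Pulling
it back along an MCM-approximation $C \to L'$, we obtain a commutative
diagram
$$\xymatrix{
0 \ar[r] & k' \ar[r] \ar@{=}[d] & N \ar[r] \ar[d] & C \ar[r] \ar[d] & 0
\\
0 \ar[r] & k' \ar[r] & K' \ar[r] & L' \ar[r] & 0 }$$
with exact rows. The module $N$ contains the residue field, so it has
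depth zero.

The map $C \to L'$ induces isomorphisms on all the $h_n$, and in
particular on $h_2 = \Tor_1^R(M,-)$. The connecting map of the bottom
row is surjective, and hence so is the first map in the exact sequence
$$\Tor_1^R(M,C) \to M \otimes_R k' \to M \otimes_R N \to M \otimes_R C
\to 0.$$
It follows that $M \otimes_R N \simeq M \otimes_R C$. Since $h_1(C)
\simeq h_1(L') = 0$, this module is MCM by Lemma \ref{depth}.
\end{proof}

The second main result is obtained by multiplying together several
copies of this example, with the roles of the two modules interchanged
in half of them.

\begin{theorem}\label{main}
For every field $k$ and every $d \geq 1$, there is a complete local
complete intersection domain $R \supseteq k$ of dimension $d$, and
there are $R$-modules $M$ and $N$ such that
$$\depth M = \depth N = 0, \qquad \depth (M \otimes_R N) = d.$$
In particular both $M$ and $N$ have nonzero torsion, although $M
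\otimes_R N$ is MCM.
\end{theorem}

\begin{proof}
Let $S = S(2,1)$ and $k_0 = k$. For $1 \leq i \leq 2d$, let $B_i$ be a
one-dimensional section of $k_{i-1} \otimes_k S$, formed with new
indeterminates, and let $k_i$ be its ground field. Define graded
complete intersections $P_i$ over $k_i$ by
$$P_0 = k, \qquad P_i = P_{i-1} \otimes_{k_{i-1}} B_i.$$

We claim that each $P_i$ is a domain. Suppose $P_{i-1}$ is a domain,
with field of fractions $\Lambda$. Then $P_{i-1} \otimes_k S$ is a
subring of $\Lambda \otimes_k S$, and so it is a domain. The ring $P_i$
is obtained from it by the same generic sections which produce $B_i$.
Before each of these, the ring has the form $P_{i-1} \otimes_{k_{i-1}}
B$ with $\dim B \geq 2$. It is flat over $B$, and the monomials used
generate an ideal primary to the homogeneous maximal ideal of $B$. They
therefore generate an ideal of height at least two in $P_{i-1}
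\otimes_{k_{i-1}} B$, and the claim follows from Lemma
\ref{generic}(i).

Put $\ell = k_{2d}$. The domain $P = P_{2d}$ has dimension $2d$, and it
is the tensor product over $\ell$ of the rings $\ell \otimes_{k_i}
B_i$. Extension of the ground field preserves depth. So Proposition
\ref{onesided} gives modules $M_i$ and $N_i$ over the local ring of
$\ell \otimes_{k_i} B_i$, of depths one and zero, whose tensor product
has depth one.

Given one module $U_i$ over each of these local rings, write $U_1
\boxtimes \cdots \boxtimes U_{2d}$ for their tensor product over
$\ell$, localized to a module over the local ring of $P$. The
K\"{u}nneth formula for the Koszul complexes on the variables shows
that its depth is the sum of the depths of the $U_i$. Now put
\begin{eqnarray*}
\widetilde{M} &=& M_1 \boxtimes \cdots \boxtimes M_d \boxtimes N_{d+1}
\boxtimes \cdots \boxtimes N_{2d}, \\
\widetilde{N} &=& N_1 \boxtimes \cdots \boxtimes N_d \boxtimes M_{d+1}
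\boxtimes \cdots \boxtimes M_{2d}.
\end{eqnarray*}
Both modules have depth $d$, whereas
$$\widetilde{M} \otimes \widetilde{N} \simeq (M_1 \otimes N_1)
\boxtimes \cdots \boxtimes (M_{2d} \otimes N_{2d})$$
has depth $2d$.

Finally, starting from $P$, apply Lemma \ref{generic} another $d$
times, each time to a basis of the linear forms. This gives a graded
complete intersection domain of dimension $d$. Let $R$ be its local
ring, and let $M$ and $N$ be the base changes of $\widetilde{M}$ and
$\widetilde{N}$ to $R$. Then $M \otimes_R N$ is the base change of
$\widetilde{M} \otimes \widetilde{N}$. By Lemma \ref{generic}(iii) each
of the three depths has dropped by exactly $d$, which proves the
theorem.
\end{proof}

\begin{remarks}
(i) MCM modules over a Gorenstein ring are reflexive. Theorem
\ref{main} therefore also shows that over a complete intersection
domain, a nonzero reflexive tensor product need not have a reflexive,
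or even a torsion-free, factor.

(ii) The ring in Proposition \ref{onesided} has codimension $8$, and
the ring in Theorem \ref{main} has codimension $16d$. We do not know
the least codimension in which such examples exist, nor whether the
ring in Theorem \ref{main} can be chosen normal.

(iii) The modules $M$ and $N$ are not constructed as duals of each
other. Our examples do not decide the complete intersection case of the
conjecture in \cite{HW} on torsion in $M \otimes_R \Hom_R(M,R)$.
\end{remarks}

\end{document}
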